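# A short proof of the permutation model for free Brownian motion and its Chebyshev polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges and Nechita proved that normalized sums of the cycles $(0\,a_1\cdots a_r)$ converge jointly to the Chebyshev polynomials of a free Brownian motion. Their proof rests on Biane's theorem, which is the case $r=1$. We prove both theorems together from two elementary lemmas: a bound on coefficients is stable under products, and multiplying a cycle by a transposition imitates the action of a semicircular operator on Fock space. The proof uses no set partitions, no non-crossing pairings, no Cauchy–Schwarz inequality and no earlier limit theorem.

## 1. Introduction

Let $\mathfrak S$ be the group of finitely supported permutations of $\{0,1,2,\dots\}$, composed from right to left. For $x\in\mathbb C[\mathfrak S]$, write $x(\sigma)$ for the coefficient of $\sigma$, and put $\varphi(x)=x(\mathrm{id})$. For integers $n,r\ge1$ and real $t\ge 0$, let
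$$
M_r(n,t)=n^{-r/2}\sum (0\,a_1\cdots a_r),
$$
where the sum runs over all $r$-tuples of distinct integers in $[1,nt]$.

A *free Brownian motion* is a family $(X_t)_{t\ge0}$ of self-adjoint elements of a noncommutative probability space $(\mathcal A,\omega)$ such that $X_0=0$, increments over disjoint intervals are free, and $X_t-X_u$ is centred semicircular of variance $t-u$ for $u<t$. These conditions determine its joint distribution.

Define polynomials by
$$
P_{0,t}=1,\qquad P_{1,t}=z,\qquad P_{r+1,t}=zP_{r,t}-tP_{r-1,t}.
$$
For $t>0$ we have $P_{r,t}(z)=t^{r/2}U_r(t^{-1/2}z)$, where the $U_r$ are the Chebyshev polynomials of the second kind on $[-2,2]$. Thus the $P_{r,t}$ are the monic orthogonal polynomials of the semicircle law of variance $t$.

**Theorem** (Benaych-Georges and Nechita [1, Theorem 1]). *As $n\to\infty$, the family $(M_r(n,t))_{r\ge1,\,t\ge0}$ converges in noncommutative distribution to $(P_{r,t}(X_t))_{r\ge1,\,t\ge0}$, where $(X_t)$ is a free Brownian motion. That is, for all $r_1,\dots,r_p\ge1$ and $t_1,\dots,t_p\ge0$,*
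$$
\varphi\big(M_{r_1}(n,t_1)\cdots M_{r_p}(n,t_p)\big)\longrightarrow
\omega\big(P_{r_1,t_1}(X_{t_1})\cdots P_{r_p,t_p}(X_{t_p})\big).
$$

### Previous proofs

Biane [2] proved the case $r=1$. His method is to expand a moment into words in the transpositions $(0\,a)$ and sort the words by set partitions. One shows that only pairings contribute, and then that a paired word equals the identity exactly when its pairing is non-crossing. This last lemma is reproved in [6, Lemma 4]. Köstler and Nica [7] treat other traces, also through pair partitions, and recover Biane's law as a limiting case.

The simplest proof of the full theorem known to me is the one in [1]. It has four steps:

1. Invoke Biane's theorem.
2. Show that the $M_r(n,t)$ satisfy the Chebyshev recurrence up to an error that is small in $L^2$.
3. Deduce that mixed moments converge, by induction on the largest $r$ and the Cauchy–Schwarz inequality.
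4. Identify the limit, again using Cauchy–Schwarz.

The proof of [1, Theorem 2] gives a second route to the limiting moments at $t=1$. It repeats the partition expansion and uses Biane's lemma on pairings.

### What is new

The contribution of this note is the proof. We show that the computation in step 2, carried out with a separate time for each letter of the cycle, gives the whole theorem, including Biane's.

This depends on measuring errors differently. An $L^2$ bound does not by itself survive multiplication, so it must be supplemented with moment estimates. We use instead the bound $|x(\sigma)|\le Kn^{-|\sigma|/2}$, where $|\sigma|$ counts the positive integers moved by $\sigma$. This bound does survive multiplication (Lemma 1), so approximate identities can be multiplied like exact ones. Step 1 then disappears, together with the combinatorics behind it, and steps 3 and 4 become a substitution.

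Several ideas are borrowed. The case analysis in Lemma 2 appears, for equal times, in [1]. Using support sizes to obtain a recurrence up to lower-order terms is modelled on the proof of Kerov's central limit theorem for conjugacy classes [4, 5]. Reading multiplication as creation plus annihilation is the viewpoint of quantum decomposition [3]. The Fock space model is Voiculescu's (see [8]), and it is noted in [1, §3.2] that it realizes the limit family.

Section 2 recalls this standard model, with its verification. Section 3 contains the proof.

## 2. The standard model of free Brownian motion

Let $\mathcal F=\mathbb C\Omega\oplus\bigoplus_{k\ge1}L^2(\mathbb R_+)^{\otimes k}$ be the full Fock space, and put $\omega(A)=\langle A\Omega,\Omega\rangle$. For real $h\in L^2(\mathbb R_+)$, let $s(h)$ be the sum of the operator $\xi\mapsto h\otimes\xi$ and its adjoint. Explicitly, $s(h)\Omega=h$ and
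$$
s(h)(f_1\otimes\cdots\otimes f_k)=h\otimes f_1\otimes\cdots\otimes f_k+\langle f_1,h\rangle\, f_2\otimes\cdots\otimes f_k, \tag{1}
$$
where the empty tensor is $\Omega$.

Let $v=\|h\|^2$, and let $\xi$ be either $\Omega$ or an elementary tensor whose first factor is orthogonal to $h$. Comparing (1) with the recurrence for $P_{r,v}$ gives
$$
P_{r,v}(s(h))\,\xi=h^{\otimes r}\otimes\xi. \tag{2}
$$

Put $h_t=\mathbf 1_{(0,t]}$ and $X_t=s(h_t)$. Note that $\langle h_u,h_t\rangle=\min(u,t)$.

The family $(X_t)$ is a free Brownian motion. Indeed, (2) gives $\omega(P_{r,v}(s(h)))=0$ for all $r\ge1$. Hence $s(h)$ is semicircular of variance $v$, and the $P_{r,v}(s(h))$ with $r\ge1$ span the centred polynomials in $s(h)$. Now take a product of such elements in which neighbouring functions $h$ are orthogonal. By (2) it sends $\Omega$ to a tensor of positive length, so $\omega$ vanishes on it. Thus the increments $X_t-X_u=s(\mathbf 1_{(u,t]})$ over disjoint intervals are free.

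## 3. Proof of the theorem

If some $t_i$ is $0$, both sides vanish. So fix $T>0$ and let all times lie in $(0,T]$.

Let $G_n\subset\mathfrak S$ be the group of permutations of $\{0,1,\dots,\lfloor nT\rfloor\}$. Let $|\sigma|$ be the number of *positive* integers moved by $\sigma$. Call a sequence $x=(x_n)_{n\ge1}$, with $x_n\in\mathbb C[G_n]$, **tame** if there are a constant $K$ and an integer $d$ such that, for all $n$ and $\sigma$,
$$
|x_n(\sigma)|\le K\,n^{-|\sigma|/2},\qquad\text{and}\qquad x_n(\sigma)=0\ \text{ if }|\sigma|>d.
$$

**Lemma 1.** *Tame sequences form a unital algebra under termwise operations.*

*Proof.* Only products need an argument. Let $x,y$ be tame with the same $K$ and $d$. Then
$$
(x_ny_n)(\pi)=\sum_{\sigma\rho=\pi,\ \ |\sigma|,|\rho|\le d}x_n(\sigma)\,y_n(\rho).
$$
This vanishes if $|\pi|>2d$, so assume $|\pi|\le 2d$.

For a given term, let $j\le d$ be the number of positive integers moved by $\rho$ but not by $\pi$. These $j$ points are moved by both $\sigma$ and $\rho$. Every point moved by $\pi$ is moved by at least one of them. Hence
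$$
|\sigma|+|\rho|\ge|\pi|+2j.
$$
Given $\pi$ and $j$, there are at most $(nT)^j$ choices for the $j$ points. After that choice, $\rho$ is a permutation of a known set of $|\pi|+j+1\le 3d+1$ points, including $0$, and $\rho$ determines $\sigma$. Therefore
$$
|(x_ny_n)(\pi)|\le\sum_{j=0}^d (nT)^j\,(3d+1)!\;K^2\,n^{-|\pi|/2-j}=K'\,n^{-|\pi|/2},
$$
with $K'$ independent of $n$ and $\pi$. ∎

For tame $x$ and $y$, write $x\equiv y$ if the sequence $\sqrt n\,(x_n-y_n)$ is tame. This is an equivalence relation that respects linear combinations. It respects products by Lemma 1, since $xy-x'y'=(x-x')y+x'(y-y')$. Taking the coefficient of the identity shows that
$$
x\equiv y\quad\Longrightarrow\quad\varphi(x_n)=\varphi(y_n)+O(n^{-1/2}). \tag{3}
$$

Let $C(t_1,\dots,t_k)$ be the sequence whose $n$-th term is
$$
n^{-k/2}\sum(0\,a_k\cdots a_1),
$$
where the sum runs over distinct integers $a_1,\dots,a_k$ with $1\le a_i\le nt_i$. For $k=0$ it is the constant sequence $1$. Different tuples give different cycles, each with $|\sigma|=k$, so this sequence is tame. The sequence $M_r(t):=(M_r(n,t))_n$ equals $C(t,\dots,t)$, with $r$ arguments.

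**Lemma 2.** *For $k\ge1$,*
$$
M_1(t)\,C(t_1,\dots,t_k)\equiv C(t,t_1,\dots,t_k)+\min(t,t_1)\,C(t_2,\dots,t_k).
$$

*Proof.* The left side is $n^{-(k+1)/2}\sum(0\,a)(0\,a_k\cdots a_1)$, summed over $1\le a\le nt$ and the tuples above. There are three kinds of terms.

(a) If $a\notin\{a_1,\dots,a_k\}$, the product is $(0\,a_k\cdots a_1\,a)$. These terms give exactly $C(t,t_1,\dots,t_k)$.

(b) If $a=a_1$, the product is $(0\,a_k\cdots a_2)$, which is the identity when $k=1$. Given $a_2,\dots,a_k$, the letter $a_1$ can be any other integer in $[1,n\min(t,t_1)]$. The number of choices differs from $n\min(t,t_1)$ by at most $k$. So these terms give $\min(t,t_1)\,C(t_2,\dots,t_k)$, with an error of at most $k\,n^{-(k+1)/2}$ in each coefficient.

(c) If $a=a_j$ with $j\ge2$, the product is $(0\,a_k\cdots a_{j+1})(a_j\cdots a_1)$, the first cycle being trivial when $j=k$. The positive integers it moves are exactly $a_1,\dots,a_k$. So any one permutation arises from at most $k\cdot k!$ such terms.

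The difference of the two sides therefore has coefficients uniformly $O(n^{-(k+1)/2})$, and it involves only permutations with $|\sigma|\le k$. After multiplication by $\sqrt n$ it is tame. ∎

**Proof of the theorem.** The functions $h_t$, $0<t\le T$, are linearly independent. So $\Omega$ and the tensors $h_{t_1}\otimes\cdots\otimes h_{t_k}$ form a basis of their linear span $V$. Define a linear map $J$ from $V$ to the tame sequences by
$$
J\Omega=1,\qquad J(h_{t_1}\otimes\cdots\otimes h_{t_k})=C(t_1,\dots,t_k).
$$
For $k\ge1$, the identity permutation does not occur in $C(t_1,\dots,t_k)$. Hence
$$
\varphi\big((J\xi)_n\big)=\langle\xi,\Omega\rangle\qquad\text{for all }\xi\in V\text{ and all }n. \tag{4}
$$

By (1), Lemma 2 says that $M_1(t)\,J\xi\equiv J(X_t\xi)$ for all $\xi\in V$. (For $\xi=\Omega$ this is an equality.) Start from $J\Omega=1$ and apply this one factor at a time. For every noncommutative polynomial $Q$ in variables indexed by $t\in(0,T]$, we get
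$$
Q\big((M_1(t))_t\big)\equiv J\Big(Q\big((X_t)_t\big)\,\Omega\Big). \tag{5}
$$
In particular, (2) gives
$$
P_{r,t}(M_1(t))\equiv J(h_t^{\otimes r})=M_r(t).
$$
Multiply these congruences and use (5) once more:
$$
M_{r_1}(t_1)\cdots M_{r_p}(t_p)
\equiv P_{r_1,t_1}(M_1(t_1))\cdots P_{r_p,t_p}(M_1(t_p))
\equiv J\big(P_{r_1,t_1}(X_{t_1})\cdots P_{r_p,t_p}(X_{t_p})\,\Omega\big).
$$
Now (3) and (4) give the theorem, with an error $O(n^{-1/2})$. ∎

## 4. Two complements

The same argument gives two other limit results of [1]. Neither is needed above.

**Asymptotic freeness** [1, Corollary 1]. Let $0\le u<t\le T$. Expanding the tensor power shows that $J((h_t-h_u)^{\otimes r})$ is the sequence $n^{-r/2}\sum(0\,a_1\cdots a_r)$, summed over distinct integers $a_i\in(nu,nt]$. By (2) and (5), it is congruent to $P_{r,t-u}(M_1(t)-M_1(u))$. Such sums over disjoint intervals therefore converge jointly to polynomials in the corresponding increments of $X$. So they are asymptotically free.

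**The classical analogue** [1, Theorem 3]. Replace $\mathfrak S$ by the group of finite sets of nonnegative integers under symmetric difference, and let the trace be the coefficient of $\emptyset$. Replacing each cycle by the set $\{a_1,\dots,a_k\}$ turns $M_r(n,t)$ into an element $L_r(n,t)$, and $C(t_1,\dots,t_k)$ into a sequence $D(t_1,\dots,t_k)$. The claim is that $(L_r(n,t))_{r,t}$ converges in moments to $(H_{r,t}(B_t))_{r,t}$. Here $B$ is a classical Brownian motion, and the rescaled Hermite polynomials are given by
$$
H_{0,t}=1,\qquad H_{1,t}=z,\qquad H_{r+1,t}=zH_{r,t}-rt\,H_{r-1,t}.
$$

To prove it, let $G_n$ be the group of subsets of $\{1,\dots,\lfloor nT\rfloor\}$, and let $|\cdot|$ be cardinality. Lemma 1 holds with "is moved by" read as "belongs to", and with $2^{3d}$ in place of $(3d+1)!$. Each $D(t_1,\dots,t_k)$ is tame, with $K=k!$.

Multiplication by $\{a\}$ either adjoins a new letter or deletes some $a_j$. So case (c) of Lemma 2 disappears, and the count in case (b) applies to every $j$:
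$$
D(t)\,D(t_1,\dots,t_k)\equiv D(t,t_1,\dots,t_k)+\sum_{j=1}^k\min(t,t_j)\,D(t_1,\dots,\widehat{t_j},\dots,t_k).
$$
Let $Y_t$ act on the basis of $V$ by this rule. In the expansion of $Y_{t_1}\cdots Y_{t_m}\Omega$, each operator either inserts a tensor factor or deletes one inserted earlier. The coefficient of $\Omega$ is therefore the sum, over all pairings of $\{1,\dots,m\}$, of the product of $\min(t_i,t_j)$ over the pairs $\{i,j\}$. By Wick's formula for Gaussian moments, this equals $\mathbb E[B_{t_1}\cdots B_{t_m}]$.

Finally, the Hermite recurrence gives $H_{r,t}(Y_t)\Omega=h_t^{\otimes r}$. The proof of the theorem now applies with $L,D,Y,H$ in place of $M,C,X,P$.
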